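# When are Eilenberg theorems free? An exact variety theorem for monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Urbat, Adámek, Chen and Milius proved a variety theorem for monads, assuming a duality, several finiteness conditions and a unary presentation. We replace these assumptions by one condition. That condition is also necessary if local varieties are to be described by closure rules of any kind. When it holds, three canonical rules suffice. We then determine the locally finite unordered base varieties over which every surjection-preserving monad has a variety theorem. Over posets and over semilattices there are finitary monads that have none. As applications we obtain variety theorems for probabilistic automata and for weighted automata over Noetherian domains.

## 1. Introduction

Eilenberg's theorem [2] describes, by closure properties, the classes of languages recognized by pseudovarieties of monoids. Call a statement of the form "if the class contains all languages in Γ, then it contains K" a *closure rule*. The classes satisfying a given collection of closure rules are closed under intersection.

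### Previous results

The Variety Theorem of Urbat, Adámek, Chen and Milius [1] concerns a surjection-preserving monad $T$ on $D^S$, where $D$ is a variety of algebras or ordered algebras and $S$ is a set of sorts. It assumes the following.

1. $D$ is locally finite and its epimorphisms are surjective.
2. The finite $D$-algebras are dual to the finite algebras of a locally finite variety $C$ with a constant. This duality fixes the output object.
3. $S$ and the recognizing algebras are finite.
4. The free $T$-algebras have *unary presentations*: sets of $D$-morphisms that detect the $T$-quotients among the refinable $D^S$-quotients.

The other closest results are these.

- Bojańczyk [3] treats all monads on finitely sorted sets, using polynomial derivatives.
- Salamanca [4] treats finite and arbitrary algebras over a category with a dual. His language classes are specified as coalgebras for the dual comonad, rather than by closure rules.
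- Blumensath [5] allows infinitely many sorts over posets. His monads must preserve injections, surjections, bijections and preimages and use the "standard ordering", and his argument uses syntactic algebras.
- Beohar, Cruchten and Struth [6] give sufficient conditions for syntactic quotients in categories with a factorization system.
- Reutenauer [7] proves a variety theorem for rational series over a field.
- Lenke, Milius, Urbat and Wißmann [8] characterize probabilistic automata through recognition by convex monoids.

The conclusion of [1] asks for a common generalization of [1] and [4], and for a probabilistic theory.

### New results

The terms used below are defined in Sections 2 and 3. "Local" refers to a fixed alphabet.

**Theorem A (exact variety theorem).** *Let $D$ be any variety of algebras or ordered algebras, $S$ any set, and $T$ a surjection-preserving monad on $D^S$. Fix any set of output algebras, an admissible class $\mathcal F$ of $T$-algebras, and a class of alphabets closed under adding a letter. If $D$ is ordered, assume that the members of $\mathcal F$ are finite in each sort. The following are equivalent.*

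1. *The language classes of local $\mathcal F$-varieties can be described by some collection of closure rules.*
2. *Every recognizable language has a syntactic algebra.*
3. *Local $\mathcal F$-varieties correspond bijectively to the sets of recognizable languages closed under operations and canonical derivatives. Likewise, $\mathcal F$-varieties correspond bijectively to the families of such sets closed under preimages.*

*Both correspondences send a class of algebras to the languages it recognizes.*

Theorem A rests on Theorem 2.1, which needs no duality and holds in a general categorical setting. That theorem contains the Variety Theorem of [1] and, over the base categories used in [4], the correspondences of [4].

**Theorem B (when the theorem is free).** *Let $D$ be a locally finite variety of unordered algebras whose finite members are separated by the outputs. Use all finite alphabets and all finite $T$-algebras. The following are equivalent.*

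- *(a) Every finite $D$-algebra with at least two elements is projective.*
- *(b) Statement 3 of Theorem A holds for every surjection-preserving monad on $D$.*
- *(c) For every finitary surjection-preserving monad on $D$, the language classes of pseudovarieties are closed under binary intersection.*

*Moreover, statement 3 holds for every monad on finitely sorted vector spaces over any field, with finite-dimensional algebras. Closure under intersection fails for a finitary surjection-preserving monad on posets, for one on semilattices, and for a monad on countably sorted sets with sortwise finite algebras.*

This settles the role of assumption 4 for all four base categories of [1]. It can be removed over sets, as [3] shows, and over vector spaces. Over posets and semilattices, no choice of closure rules allows it simply to be dropped.

**Theorem C.** *There are variety theorems with explicit finitary rules for rational series over any commutative Noetherian domain (Theorem 5.1) and for the languages of probabilistic finite automata (Theorem 5.2).*

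Some ingredients are classical. Passing through ideals of quotients follows Almeida [9]; see also [1, 4, 10]. Polynomial derivatives come from [3]. Using all partial homomorphisms of an output algebra as operations is an idea from natural duality theory [11].

To my knowledge, the new contributions are the equivalence in Theorem A, the dichotomy and counterexamples of Theorem B, and Theorem C beyond fields. I do not claim to subsume variants with a different notion of recognizer or pseudovariety, such as [13, 14, 15] or the reduced theorem of [1, §7].

## 2. The correspondence without duality

### Setting

Let $\mathcal D$ be a complete category with a proper factorization system $(\mathcal E,\mathcal M)$, in which each object has only a set of $\mathcal E$-quotients. Let $T$ be a monad preserving $\mathcal E$. Quotients and subalgebras are taken with respect to $\mathcal E$ and $\mathcal M$, and "homomorphism" means $T$-homomorphism.

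We use these standard facts [12].

- The factorization system lifts to $T$-algebras.
- $\mathcal M$ is closed under products.
- $gf\in\mathcal M$ implies $f\in\mathcal M$, and $gf\in\mathcal E$ implies $g\in\mathcal E$.
- If $e$ is a quotient homomorphism and $ke$ is a homomorphism, then so is $k$, because $Te$ is epic.

Fix the following data.

- A class $\mathcal X$ of $T$-algebras that are projective with respect to quotient homomorphisms. These play the role of free algebras. Their quotients are called *generated*.
- A set $\mathcal O$ of *outputs* in $\mathcal D$. An object is *separated* if it is a subobject of a product of outputs.
- An *admissible* class $\mathcal F$. This means a class of separated $T$-algebras that is closed under subalgebras of finite products, including the empty product, and under separated quotients.

A *language* on $X\in\mathcal X$ is a $\mathcal D$-morphism from $X$ to an output. For morphisms with domain $X$, write $f\preceq g$ if $f=kg$ for some $k$. Let $Q(X)$ be the poset of quotient homomorphisms from $X$ onto members of $\mathcal F$, ordered by $\preceq$.

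For $e\in Q(X)$, let $\operatorname{Rec}(e)$ be the set of languages $L\preceq e$. Such languages are *recognizable*. If there is a least $e\in Q(X)$ recognizing $L$, it is the *syntactic morphism* $e_L$, and its codomain is the *syntactic algebra*.

For a family $(f_i)$ of morphisms out of $X$, let $\bigvee f_i$ be the $\mathcal E$-part of $\langle f_i\rangle$. Call the family *bounded* if all its members factor through one $e\in Q(X)$. We need three observations.

**(J1)** By diagonal fill-in, $\bigvee f_i$ is the least $\mathcal E$-quotient through which all $f_i$ factor. A join of homomorphisms is a homomorphism.

**(J2)** If $e\in Q(X)$, then $\langle L\rangle_{L\in\operatorname{Rec}(e)}=me$ with $m\in\mathcal M$. Indeed, an embedding of the codomain of $e$ into a product of outputs factors through $m$. Hence $e=\bigvee\operatorname{Rec}(e)$.

**(J3)** $Q(X)$ is closed under finite joins, by admissibility. It is also closed under bounded joins, since the codomain of such a join is a separated quotient of a member of $\mathcal F$.

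### Varieties of algebras

A *local $\mathcal F$-variety* on $X$ is a down-set $I\subseteq Q(X)$ that contains the join of each of its bounded subfamilies, including the empty one. Put
$$\operatorname{Lang}I=\bigcup_{e\in I}\operatorname{Rec}(e).$$

An *$\mathcal F$-variety* is a class $V$ of generated members of $\mathcal F$ that contains every generated member of $\mathcal F$ which is

- (V1) a quotient of a member of $V$, or
- (V2) a subalgebra of an arbitrary product of members of $V$.

The family $\operatorname{Lang}V$ assigns to each $X$ the languages that factor through a homomorphism from $X$ into a member of $V$.

Call $\mathcal F$ *Noetherian* if every bounded family of languages has a finite subfamily with the same join. By (J2), bounded joins in $Q(X)$ are then finite joins. If $e\colon X\twoheadrightarrow A$ lies in $Q(X)$ and $A$ embeds in $\prod A_i$, then $e$ is the bounded join of the images of the maps $X\to A_i$. So in the Noetherian case finite products suffice in (V2).

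Thus for finite algebras we get the usual pseudovarieties. If all algebras are generated and belong to $\mathcal F$, we get Birkhoff varieties.

### Conditions on languages

Consider the following conditions on sets $W_X$ of recognizable languages.

- **(Op)** If $(L_i)$ is a bounded family in $W_X$ and $K\preceq\bigvee L_i$ is a language, then $K\in W_X$.
- **(Cov)** For each $L\in W_X$ there is $e\in Q(X)$ with $L\in\operatorname{Rec}(e)\subseteq W_X$.
- **(Pre)** If $L\in W_X$ and $g\colon Y\to X$ is a homomorphism with $Y\in\mathcal X$, then $Lg\in W_Y$.

Condition (Op) is *closure under operations*. It covers the languages $K=\varphi((L_i)_i)$, where $\varphi$ is a morphism defined on a subobject of a product of outputs. It replaces the dual variety $C$. Condition (Cov) is existential, so as stated it is not a closure rule.

**Theorem 2.1.**

*(a) Suppose that $\mathcal F$ is Noetherian, or is closed under all products, or has syntactic algebras for all recognizable languages. Then $\operatorname{Lang}$ is an order isomorphism*

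- *from local $\mathcal F$-varieties to sets satisfying (Op) and (Cov), and*
- *from $\mathcal F$-varieties to families satisfying (Op), (Cov) and (Pre).*

*(b) The sets $\operatorname{Lang}I$ can be described by closure rules for every $X$ if and only if all recognizable languages have syntactic algebras. In that case (Cov) is equivalent to the rule*

$$\textbf{(Der)}\qquad L\in W_X\ \Longrightarrow\ \operatorname{Rec}(e_L)\subseteq W_X .$$

**Proof.** *Step 1. If $(L_i)$ is a bounded family in $\operatorname{Lang}I$, then $\bigvee L_i\preceq e$ for some $e\in I$.*

Choose $e_i\in I$ recognizing $L_i$. We can arrange that $(e_i)$ is bounded:

- In the Noetherian case, first pass to a finite subfamily of $(L_i)$ with the same join.
- If $\mathcal F$ is closed under products, every family in $Q(X)$ is bounded.
- If syntactic algebras exist, take $e_i=e_{L_i}$. These lie in $I$ and below any bound for $(L_i)$.

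Now $e=\bigvee e_i$ works.

*Step 2. The local correspondence.*

By Step 1, $\operatorname{Lang}I$ satisfies (Op), and it clearly satisfies (Cov). If $\operatorname{Rec}(e)\subseteq\operatorname{Lang}I$, then $e\in I$ by (J2) and Step 1. Hence
$$I=\{e\in Q(X):\operatorname{Rec}(e)\subseteq\operatorname{Lang}I\}.$$

Conversely, let $W$ satisfy (Op) and (Cov), and put $I_W=\{e:\operatorname{Rec}(e)\subseteq W\}$. This is a down-set. For a bounded family $(e_i)$ in $I_W$, (J1) and (J2) give
$$\bigvee_i e_i=\bigvee\bigcup_i\operatorname{Rec}(e_i),$$
so $\bigvee e_i\in I_W$ by (Op). Finally, $\operatorname{Lang}I_W=W$ by (Cov). Both constructions are monotone.

*Step 3. Preimages.*

For a homomorphism $g\colon Y\to X$ and $e\in Q(X)$, let $g^*e\in Q(Y)$ be the $\mathcal E$-part of $eg$. For local varieties $I_X$ and $I_Y$ we claim
$$g^*I_X\subseteq I_Y\iff(\operatorname{Lang}I_X)\,g\subseteq\operatorname{Lang}I_Y .$$
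The forward implication is immediate. For the converse, let $e\in I_X$. By (J2), $g^*e=\bigvee\{Lg:L\in\operatorname{Rec}(e)\}$. This family is bounded and lies in $\operatorname{Lang}I_Y$, so $g^*e\in I_Y$ by Step 1.

*Step 4. The global correspondence.*

Call a family $(I_X)$ of local varieties *compatible* if $g^*I_X\subseteq I_Y$ for all $g$. By Steps 2 and 3, it remains to identify compatible families with $\mathcal F$-varieties.

Given $V$, let $I_X$ consist of the $e\in Q(X)$ with codomain in $V$. By (V1) and (V2) this is a compatible family with the same languages as $V$. It determines $V$, because all members of $V$ are generated.

Given a compatible family, let $V$ be the class of codomains of its members. Suppose $e\colon X\twoheadrightarrow A$ lies in $I_X$ and $h\colon Y\to A$ is any homomorphism with $Y\in\mathcal X$. Projectivity gives $h=eg$, so the $\mathcal E$-part of $h$ lies in $I_Y$. In particular, $V$ gives back the family $(I_X)$.

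Condition (V1) holds because each $I_X$ is a down-set. For (V2), let $e\colon X\twoheadrightarrow A$ be in $Q(X)$ and let $A$ embed in $\prod A_i$ with $A_i\in V$. Then $e$ is the bounded join of the $\mathcal E$-parts of the maps $X\to A_i$. These lie in $I_X$, so $e\in I_X$. This proves (a).

*Step 5. Part (b).*

If syntactic algebras exist, then $L\in\operatorname{Rec}(e)$ implies $\operatorname{Rec}(e_L)\subseteq\operatorname{Rec}(e)$. So (Cov) is equivalent to (Der), and (a) gives a description by closure rules.

Conversely, suppose such a description exists, and let $L$ be recognizable. Each $\operatorname{Rec}(e)$ is the language set of the local variety $\{e':e'\preceq e\}$. By closure under intersection, there is a local variety $I$ with
$$\operatorname{Lang}I=\bigcap\{\operatorname{Rec}(e):L\preceq e\in Q(X)\}.$$
Some $e_0\in I$ recognizes $L$. For every $e$ recognizing $L$ we have $\operatorname{Rec}(e_0)\subseteq\operatorname{Rec}(e)$, so $e_0\preceq e$ by (J2). Thus $e_0=e_L$. ∎

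Over sets, posets, semilattices or vector spaces, take a cogenerating output and let $\mathcal F$ consist of all algebras or of all finite algebras. Part (a) then gives the correspondences of [4], with the sets $\operatorname{Rec}(e)$ in place of the dual coalgebras. Part (b) says exactly when their local versions can be expressed by closure rules.

## 3. Canonical derivatives

From now on $\mathcal D=D^S$, with sortwise surjections and order-embeddings as the factorization system. Unordered algebras carry the equality order. The class $\mathcal X$ consists of the free $T$-algebras $X_\Sigma$ on a chosen class of $S$-sorted alphabets $\Sigma$; these algebras are projective.

An output $D$-algebra $O$ is placed in any one sort, with the terminal algebra in all other sorts. A language is therefore a $D$-morphism $L\colon(X_\Sigma)_r\to O$ for some sort $r$. Write $\ker f=\{(u,v):fu\le fv\}$. For surjective $e$, the homomorphism theorem says that $f\preceq e$ if and only if $\ker e\subseteq\ker f$.

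Let $L$ be a recognizable language of sort $r$ on $X=X_\Sigma$. We define a relation $\sqsubseteq_L$ on each sort $X_s$, without reference to syntactic algebras.

**Unordered case.** Let $x$ be a new letter of sort $s$, and let $Y=X_{\Sigma+\{x\}}$. For $u\in X_s$, let $g_u\colon Y\to X$ be the homomorphism fixing $\Sigma$ and sending $x$ to $u$. Write $t(u)=g_u(t)$, and set
$$u\sqsubseteq_L v\iff L(t(u))=L(t(v))\ \text{ for all }t\in Y_r .$$
The maps $u\mapsto t(u)$ need not be $D$-morphisms.

**Ordered case, with sortwise finite algebras.** Let $Y=X_{\Sigma+\{x,y\}}$ with $x,y$ of sort $s$. Let $g_{u,v}\colon Y\to X$ fix $\Sigma$ and send $x,y$ to $u,v$.

The *profinite terms* of sort $r$ form the compact space
$$\widehat Y_r=\varprojlim_{h\in Q(Y)}(\operatorname{cod}h)_r .$$
A recognizable language $K=ph$ of sort $r$ extends to them by $K(\pi)=p(\pi_h)$. This extension is locally constant, and it is independent of $h$ because $Q(Y)$ is directed.

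A *law* is a pair $(\pi,\rho)\in\widehat Y_r^{\,2}$ such that $h(x)\le h(y)$ implies $\pi_h\le\rho_h$ for every $h\in Q(Y)$. The laws do not depend on $L$. Set
$$u\sqsubseteq_L v\iff (Lg_{u,v})(\pi)\le(Lg_{u,v})(\rho)\ \text{ for all laws }(\pi,\rho).$$

In both cases, *closure under canonical derivatives* is the following rule.

**(Can)** If $L\in W_X$, and $K$ is a recognizable language such that $u\sqsubseteq_L v$ implies $K(u)\le K(v)$, then $K\in W_X$.

**Lemma 3.1.** *Suppose syntactic algebras exist, and let $g\colon Y\to X$ be a surjective homomorphism between members of $\mathcal X$. Then $e_{Lg}=e_Lg$ in $Q(Y)$.*

**Proof.** The quotient $e_Lg$ recognizes $Lg$, so $e_{Lg}=ke_Lg$ for some $k$. Since $g$ is surjective, $ke_L\in Q(X)$ recognizes $L$. Hence $e_L\preceq ke_L$, and so $e_Lg\preceq e_{Lg}$. ∎

**Proposition 3.2.** *Under the hypotheses of Theorem A, if syntactic algebras exist, then ${\sqsubseteq_L}=\ker e_L$.*

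**Proof.** *Unordered case.* By definition, $u\sqsubseteq_L v$ means $Lg_u=Lg_v$.

If $e_Lu=e_Lv$, then $e_Lg_u$ and $e_Lg_v$ agree on the generators. They are therefore equal, and $Lg_u=Lg_v$.

Conversely, suppose $Lg_u=Lg_v$. By Lemma 3.1, $e_Lg_u$ and $e_Lg_v$ have the same kernel. Let $\iota\colon X\to Y$ be the canonical homomorphism, a section of both $g_u$ and $g_v$. The pair $(x,\iota u)$ lies in the first kernel, hence in the second. This says $e_Lv=e_Lu$.

*Ordered case.* Put $K=Lg_{u,v}$. By Lemma 3.1, $e_Lu\le e_Lv$ if and only if $e_Kx\le e_Ky$. If this holds, evaluating any law at $h=e_K$ gives $K(\pi)\le K(\rho)$. Hence $u\sqsubseteq_L v$.

Conversely, suppose $u\sqsubseteq_L v$. The set $H=\{h\in Q(Y):hx\le hy\}$ is closed under finite joins, so it is nonempty and directed. For $h\in H$, put
$$C_h=\{(\pi,\rho)\in\widehat Y_r^{\,2}:\ \pi_h\le\rho_h\ \text{ and }\ K(\pi)\not\le K(\rho)\}.$$
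These sets are closed and decrease as $h$ increases. A point of their intersection would be a law violating $u\sqsubseteq_L v$, so the intersection is empty. By compactness some $C_h$ is empty.

Applying this to ordinary terms shows that $h(t)\le h(t')$ implies $K(t)\le K(t')$ for all $t,t'\in Y_r$. Thus $h$ recognizes $K$, so $e_K\preceq h$. Since $hx\le hy$, we get $e_Kx\le e_Ky$. ∎

**Proof of Theorem A.** Statements 1 and 2 are equivalent by Theorem 2.1(b). Under statement 2, Proposition 3.2 identifies (Can) with (Der), so statement 3 follows from Theorem 2.1. Statement 3 implies statement 1 because (Op) and (Can) are closure rules. ∎

### Ordinary derivatives

Suppose that $U$ is a set of $D$-morphisms between the sorts of $X$ such that, for every recognizable $L$,
$$e_L=\bigvee\{Lw: w\in U\text{ composable with }L\}.\tag{1}$$
The languages $Lw$ then form a bounded family in $\operatorname{Rec}(e_L)$. So, given (Op), rule (Der) is equivalent to closure under $L\mapsto Lw$.

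**Corollary 3.3.** *The Variety Theorem and the Local Variety Theorem of [1] are instances of Theorem 2.1.*

**Proof.** Assume the hypotheses of [1], and let $O$ be its dualizing object. Finite $D$-algebras are separated by $O$ [1, §5.2]. Hence the class $\mathcal F$ of [1] is admissible and Noetherian.

Let $U$ be the given unary presentation, closed under composition and identities. The quotient $\bigvee_w Lw$ has a $U$-stable kernel and $L$ factors through it. It factors through every $e\in Q(X)$ recognizing $L$, because $\ker e$ is $U$-stable. By the definition of a unary presentation it is a $T$-quotient. So syntactic algebras exist and (1) holds.

Next we identify (Op). The dual of a finite $D$-algebra $B$ is the set $D(B,O)$. Its $C$-operations are pointwise, since evaluation at a point is dual to a morphism from the free $D$-algebra on one generator.

An embedding $B\to O^n$ is a strong monomorphism among finite $D$-algebras, because their epimorphisms are surjective [1, §2]. Its dual is therefore a surjection from the free $C$-algebra on $n$ generators onto $D(B,O)$. So the morphisms $B\to O$ are exactly the $C$-terms in the coordinates, and (Op) is closure under the $C$-operations.

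Finally, [1] uses $S$-tuples of our languages. By [1, §6], its local varieties are the products of their components, and closure under derivatives and preimages is componentwise. ∎

## 4. Proof of Theorem B

### The positive direction

**Proposition 4.1.** *Let $D$ be unordered, $S$ finite, and $T$ any surjection-preserving monad on $D^S$. Syntactic algebras exist in each of the following cases.*

- *(α) $\mathcal F$ consists of all finite $T$-algebras, and all finite $D$-algebras are separated and projective. If $|S|=1$, projectivity is needed only for algebras with at least two elements.*
- *(β) $D$ is the variety of vector spaces over a field $\Bbbk$, the output is $\Bbbk$, and $\mathcal F$ consists of all finite-dimensional $T$-algebras.*

**Proof.** For any sorted set $Z$, an element $t$ of the free $T$-algebra on $Z$ defines a $Z$-ary term operation $t^A$ on each $T$-algebra $(A,\alpha)$. Call a relation on $A$ *compatible* if all term operations preserve it. Kernels of homomorphisms are compatible. So is the composite of two compatible relations, as one sees by choosing a middle element for each argument.

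*Claim. Let $\theta$ be a compatible equivalence, and suppose that $q\colon A\to A/\theta$ has a section $j$ in $D^S$. Then $q$ is a $T$-quotient.*

The quotient exists in $D^S$ because the $D$-operations are term operations. Let $\varepsilon$ be the canonical surjection onto $A$ from the free $D^S$-object on the elements of $A$. Then $T\varepsilon$ is surjective. For every $D^S$-endomorphism $f$ of $A$ and every term $t$,
$$\alpha(Tf(T\varepsilon(t)))=t^A((fa)_{a\in A}).$$
Since $jq(a)\mathrel\theta a$ for all $a$, compatibility gives $q\,\alpha\,T(jq)=q\,\alpha$. Hence $\beta=q\,\alpha\,Tj$ satisfies $\beta\,Tq=q\,\alpha$. The algebra laws for $\beta$ follow by cancelling the epimorphisms $q$ and $TTq$. This proves the claim.

Now let $e,e'\in Q(X)$ recognize $L$. Let $A$ be the codomain of $e\vee e'$, and write $L=p\,(e\vee e')$. Let $\theta_1,\theta_2$ be the kernels of the projections from $A$ onto the codomains of $e$ and $e'$.

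The equivalence $\theta$ generated by $\theta_1$ and $\theta_2$ is a composite of finitely many copies of them. In case (α) this holds because $A$ is finite. In case (β) it equals $\theta_1\circ\theta_2$. Thus $\theta$ is compatible, and $p$ is constant on its classes.

The map $A\to A/\theta$ splits by projectivity, so it is a $T$-quotient by the claim. The only exception is when $|S|=1$ and $|A/\theta|\le1$; then it is the image of the homomorphism to the terminal algebra.

So any two recognizers of $L$ have a common lower bound that recognizes $L$. A recognizer of least size, or of least dimension, is therefore the least recognizer. ∎

With Theorem A, case (α) proves (a)⇒(b). The implication (b)⇒(c) is immediate. Every monad on sorted vector spaces preserves surjections, because these split. So case (β) proves the assertion about vector spaces.

**Example 4.2.** This goes beyond [1] even over finite fields. Let $\Bbbk=\mathbb F_4$ and $\bar\lambda=\lambda^2$. Let $TV=V\oplus\overline V$ be the monad whose algebras are spaces with a conjugate-linear involution.

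The free algebra on one letter is $\Bbbk^2$ with $(a,b)^*=(\bar b,\bar a)$. The three lines $\Bbbk(1,\lambda)$ with $\lambda\ne0$ are stable under the involution, and the two axes are not. A linear map preserving those three lines is scalar, so it also preserves the axes. Hence this free algebra has no unary presentation.

### The negative direction

A *ground inequation* is a pair $t\le t'$ of elements of $X_\emptyset$ of the same sort. In the unordered case it is an equation.

**Lemma 4.3.** *Let $A_1,A_2\in\mathcal F$ be quotients of $X_\emptyset$ that both recognize $L$. Suppose that no algebra satisfying all ground inequations of $A_1$ and all those of $A_2$ recognizes $L$. Then the language classes of $\mathcal F$-varieties are not closed under binary intersection.*

**Proof.** Let $V_i$ be the $\mathcal F$-variety defined by the ground inequations true in $A_i$. Then $L$ belongs to both $\operatorname{Lang}V_1$ and $\operatorname{Lang}V_2$.

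Suppose $\operatorname{Lang}V$ is contained in both, and let $A\in V$. Every language on $X_\emptyset$ recognized by $A$ respects both sets of inequations. Since $A$ is separated, $A$ satisfies them. So $A$ does not recognize $L$, and $L\notin\operatorname{Lang}V$. ∎

**Lemma 4.4.** *Let $D$ be locally finite and $P\in D$ finite. Let $\mathcal K$ be the category of $D$-algebras with specified additional finitary operations, monotone in the ordered case, that satisfy an implication*
$$(x_p)_{p\in P}\text{ is a $D$-morphism }P\to A\ \Longrightarrow\ t(x)\le t'(x).$$
*Then $\mathcal K$ is the category of algebras of a finitary surjection-preserving monad on $D$.*

**Proof.** The class $\mathcal K$ is closed under products and subalgebras. So each $A\in D$ has a free $\mathcal K$-algebra $TA$, generated by the image of $A$. In particular, $T$ preserves surjections.

Consider a coequalizer of two $\mathcal K$-morphisms that is split in $D$. It inherits the additional operations uniquely, because split coequalizers are preserved by finite powers. It satisfies the implication, because morphisms from $P$ lift along the splitting. Beck's theorem gives monadicity.

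Finally, $P$ is finitely presented in $D$. So directed colimits preserve the implication, and $T$ is finitary. ∎

**Proof of (c)⇒(a).** Let $P$ be a finite non-projective algebra with distinct elements $p_0,p_1$. Choose a surjection $q\colon G\to P$ from a finite free $D$-algebra. It has no section in $D$. Fix a set-theoretic section $\sigma$.

Add a $P$-ary operation $f$ and constants $c_a,d_a$ for $a\in G$, subject to
$$m\colon P\to A\text{ is a $D$-morphism}\ \Longrightarrow\ f(m)=c_{\sigma p_0}.\tag{2}$$
Let $T$ be the monad given by Lemma 4.4.

As an auxiliary structure, interpret these symbols on $P$ by
$$c_a=d_a=q(a),\qquad f^P(m)=\begin{cases}p_1&\text{if }m=\mathrm{id}_P,\\ p_0&\text{otherwise.}\end{cases}$$
Define $A_1$ and $A_2$ on the carrier $G$. In both, put $c_a=a$ and $f(m)=\sigma(f^P(qm))$. Put $d_a=a$ in $A_1$, and $d_a=\sigma q(a)$ in $A_2$.

Both algebras satisfy (2), because $qm\ne\mathrm{id}_P$ for every $D$-morphism $m\colon P\to G$. The map $q$ preserves all operations, from either algebra to $P$. Hence the evaluation maps $h_i\colon X_\emptyset\twoheadrightarrow A_i$ satisfy $qh_1=qh_2$. Choose a morphism $o$ from $P$ to an output with $o(p_0)\ne o(p_1)$, and put $L=oqh_1=oqh_2$.

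Suppose a $T$-algebra $A$ satisfies the ground equations of both $A_1$ and $A_2$. Then $a\mapsto c_a$ is a $D$-morphism $G\to A$, and $c_a=d_a=c_{\sigma qa}$ in $A$. So this morphism factors through $q$, and $p\mapsto c_{\sigma p}$ is a $D$-morphism $P\to A$.

By (2), $A$ identifies the ground terms $f((c_{\sigma p})_p)$ and $c_{\sigma p_0}$. But $L$ takes the distinct values $o(p_1)$ and $o(p_0)$ on them. So $A$ does not recognize $L$, and Lemma 4.3 shows that (c) fails. ∎

**Semilattices.** The five-element diamond is not projective among join-semilattices with zero. Consider the surjection onto it from $\mathcal P\{1,2,3\}$ that sends singletons to atoms. A section would have to send atoms to singletons, forcing $\{1,2\}=\{1,3\}$. So the preceding construction applies.

**Posets.** Use the output $\{0<1\}$. Take constants $a,b,c$ and monotone unary operations $\varphi,\gamma$, subject to
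$$x\le y\ \Longrightarrow\ \varphi(y)\le\gamma(x).$$
Lemma 4.4 applies, with $P$ the two-element chain.

On $\{a,b,c,0,1\}$, let $\varphi$ be the indicator function of $\{c\}$ and $\gamma$ that of $\{b,c\}$. Let $A_1$ have the strict inequalities $0<1$ and $a<b$. Let $A_2$ have $0<1$ and $b<c$. In both, the operations are monotone and the implication holds.

Both algebras recognize the language $L$ of ground terms with value $1$. Their ground inequations together give $a\le c$, and hence $\varphi(c)\le\gamma(a)$. But $L(\varphi(c))=1$ and $L(\gamma(a))=0$. Lemma 4.3 applies.

**Countably many sorts.** Let $D$ be sets, $S=\mathbb N\cup\{\infty\}$, and $\mathcal F$ the sortwise finite algebras. Take the term monad with constants $0,\dots,n$ in sort $n$ and one operation $f\colon\prod_n A_n\to A_\infty$.

Let $B_n=\{0,\dots,n\}$ and $B_\infty=\{0,1\}$, and let $f$ test whether a sequence is bounded. In each sort $n$, identify $2k$ with $2k+1$ for all $k$ to obtain $A_1$. Identify $2k+1$ with $2k+2$ instead to obtain $A_2$. These are quotient algebras, because changing every entry by at most one preserves boundedness.

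Both recognize the evaluation map into $B_\infty$. Their ground equations together identify all constants of each sort $n$. They therefore identify $f(0,0,0,\dots)$ with $f(0,1,2,\dots)$, which evaluate differently. Lemma 4.3 applies.

This completes the proof of Theorem B. ∎

## 5. Weighted and probabilistic automata

In this section there is one sort and alphabets are finite. The $T$-algebras are monoids whose multiplication is linear, or affine, in each argument. The free algebra $X_\Sigma$ consists of the finite linear, or convex, combinations of words. A language is therefore the same as a function on $\Sigma^*$.

For a recognizable $L$, consider its *derivatives* $u\mapsto L(xuy)$ with $x,y\in\Sigma^*$. Their common kernel is a $D$-congruence stable under multiplication by words, and hence under all multiplications. The resulting quotient is separated, recognizes $L$, and factors through every recognizer of $L$.

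So for any admissible $\mathcal F$, syntactic algebras exist and (1) holds. To apply Theorem 2.1, it remains to identify the recognizable languages and the rule (Op).

### Noetherian domains

Let $R$ be a commutative Noetherian domain, such as $\mathbb Z$. A series $L\colon\Sigma^*\to R$ is *rational* if $L(w)=\lambda\mu(w)\gamma$ for a monoid morphism $\mu\colon\Sigma^*\to R^{n\times n}$ and vectors $\lambda,\gamma$ over $R$. Let $\mathcal F$ consist of the associative unital $R$-algebras that are finitely generated and torsion-free as modules.

**Theorem 5.1.** *Recognition gives an order isomorphism between*

- *the subclasses of $\mathcal F$ closed under finite products, subalgebras and torsion-free quotients, and*
- *the families of $R$-modules $W_\Sigma$ of rational series closed under derivatives, preimages under algebra morphisms $R\langle\Delta\rangle\to R\langle\Sigma\rangle$, and exact division.*

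*Exact division means: if $K\colon\Sigma^*\to R$, $r\ne0$ and $rK\in W_\Sigma$, then $K\in W_\Sigma$.*

**Proof.** Let $D$ be the variety of $R$-modules, with output $R$. Finitely generated torsion-free modules embed in some $R^n$, and separated modules are torsion-free. As $R$ is Noetherian, $\mathcal F$ is admissible. It is also Noetherian in our sense, because $\operatorname{Hom}_R(A,R)$ is a Noetherian module for $A\in\mathcal F$.

Rational series are recognized by matrix algebras. Conversely, let $L=pe$ with $e\colon X_\Sigma\twoheadrightarrow A$, and let $a_1,\dots,a_n$ generate $A$ as a module. Choose coefficients with
$$a_i\,e(z)=\sum_j\mu(z)_{ij}a_j\quad(z\in\Sigma),\qquad 1=\sum_i\lambda_ia_i,$$
and put $\gamma_j=p(a_j)$. Then $L(w)=\lambda\mu(w)\gamma$.

Finally, $K\preceq L_1\vee\dots\vee L_n$ means that $K$ vanishes on every element of $R\langle\Sigma\rangle$ on which all $L_i$ vanish. Pass to the fraction field and clear denominators. The condition becomes $rK=\sum r_iL_i$ for some $r\ne0$ and $r_i\in R$. So (Op) is closure under linear combinations and exact division, and Theorem 2.1 applies. ∎

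Over a field, exact division is automatic and this is Reutenauer's theorem [7]. Over $\mathbb Z$ the rule is needed: the series $2L$, for $L$ rational, satisfy all the other rules but not this one.

### Probabilistic automata

Let $\mathrm{St}_n$ be the convex monoid of row-stochastic $n\times n$ matrices. A *probabilistic language* is a function $L(w)=\lambda\mu(w)\gamma$, where $\mu\colon\Sigma^*\to\mathrm{St}_n$ is a monoid morphism, $\lambda$ is a probability vector and $\gamma\in[0,1]^n$. Write $\mathrm{Prob}_\Sigma$ for the set of these functions.

A *random substitution* replaces each occurrence of a letter, independently, by a word drawn from a finitely supported distribution that depends on the letter. These are exactly the homomorphisms $g\colon X_\Delta\to X_\Sigma$ of free convex monoids. The preimage $Lg$ is the expected value of $L$ after the substitution.

A *variety of probabilistic languages* is a family $Z_\Sigma\subseteq\mathrm{Prob}_\Sigma$ such that:

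1. $Z_\Sigma$ contains the constant $1$ and every probabilistic language in its real linear span;
2. the family is closed under derivatives;
3. the family is closed under preimages of random substitutions.

Call a convex monoid *stochastic* if it is a quotient of a convex submonoid of some $\mathrm{St}_n$ and affine maps to $[0,1]$ separate its points. A *pseudovariety of stochastic monoids* is a class of finitely generated stochastic monoids closed under separated quotients and finitely generated subalgebras of finite products. Here generation uses both multiplication and convex combinations.

**Theorem 5.2.** *Sending a pseudovariety of stochastic monoids to the probabilistic languages it recognizes is an order isomorphism onto the varieties of probabilistic languages.*

**Proof.** Let $D$ be the variety of abstract convex sets, with output $[0,1]$, and let $\mathcal F$ be the class of stochastic monoids. It is admissible, since $\mathrm{St}_1$ is terminal and $\mathrm{St}_m\times\mathrm{St}_n$ embeds in $\mathrm{St}_{m+n}$. Probabilistic languages are recognizable, because $\mathrm{St}_n\in\mathcal F$.

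*Recognizable languages.* Let $e\in Q(X_\Sigma)$. By projectivity, $e$ factors through a homomorphism $h$ into a convex submonoid of some $\mathrm{St}_n$. An affine function on a convex subset of $\mathbb R^{n\times n}$ extends to an affine function on the whole space.

Hence $\operatorname{Rec}(e)$ lies in the span of $1$ and the finitely many probabilistic languages $w\mapsto h(w)_{ij}$. So $\mathcal F$ is Noetherian, and every recognizable language lies in $\operatorname{span}\mathrm{Prob}_\Sigma$.

*Operations.* Extend languages linearly to finitely supported signed measures on $\Sigma^*$. Each such measure of total mass zero is a multiple of a difference of two distributions.

Therefore $K\preceq L_1\vee\dots\vee L_n$ if and only if $K$ vanishes on the common null space of $1,L_1,\dots,L_n$. Equivalently, $K$ lies in their span. So (Op) says that $1\in W_\Sigma$ and that $W_\Sigma$ contains every $[0,1]$-valued function in its span.

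By Theorem 2.1, pseudovarieties correspond to the families $W$ of recognizable languages that have this property and are closed under derivatives and preimages.

*Restriction to probabilistic languages.* It remains to show that
$$W\mapsto W\cap\mathrm{Prob}\qquad\text{and}\qquad Z\mapsto\overline Z=\operatorname{span}(Z)\cap[0,1]^{\Sigma^*}$$
are mutually inverse maps between these families and the varieties of probabilistic languages.

The first map is well defined because $\mathrm{Prob}$ is closed under derivatives and preimages. For derivatives, replace $\lambda,\gamma$ by $\lambda\mu(x),\mu(y)\gamma$. For preimages, replace $\mu$ by $\mu g$.

The second map is well defined because derivatives and preimages are linear. Members of $\overline Z$ are recognizable, by the description of operations above.

Rule 1 gives $\overline Z\cap\mathrm{Prob}=Z$, and clearly $\overline{W\cap\mathrm{Prob}}\subseteq W$. For the reverse inclusion we use a rescaling argument in the spirit of Turakainen [16].

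The set $\mathrm{Prob}_\Sigma$ is convex, by disjoint union of automata, and closed under $L\mapsto1-L$. So $B=\mathrm{Prob}_\Sigma-\tfrac12$ is convex and symmetric about $0$. Every element of $\operatorname{span}B$ therefore has a positive multiple in $B$. Since $\tfrac12\in B$, this span contains $\mathrm{Prob}_\Sigma$.

Given $K\in W_\Sigma$, there is thus $\varepsilon>0$ with
$$K'=\tfrac12+\varepsilon\left(K-\tfrac12\right)\in\mathrm{Prob}_\Sigma .$$
By (Op), $K'\in W_\Sigma$. Since $K\in\operatorname{span}\{1,K'\}$, we obtain $K\in\overline{W\cap\mathrm{Prob}}$. Both maps are monotone, which completes the proof. ∎
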